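\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\begin{document}
\title{Maximum spin and missing states in quark models with saturating confinement.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the exact bound states of three quarks whose pair potential saturates at large
distances. If the attraction does not exceed $\hbar^2\gamma/(mr^2)$, a bound nucleon or
leading $\Delta$ state with orbital angular momentum $L\geq4$ obeys $(L+1/2)^2<5\gamma$,
and the constant 5 is optimal. We also prove that every concave saturating potential that
binds the $L=4$ $\Delta(11/2^+)$ binds an $L^P=1^+$ nucleon doublet, with the quantum
numbers of the missing 20-plet. The number of unnatural-parity levels grows at least
quadratically with the highest bound spin.
\end{abstract}

\section{The light sector}

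In Quantum Chromodynamics the flux tube between two color sources breaks once it stores
enough energy to create a light quark pair~\cite{Bal05}. Constituent quark models imitate
this by letting the confining potential level off. Vijande, Valcarce, Gonz\'alez and
Garcilazo~\cite{Vij07,Vij04,Gon06} solved two such models numerically, one with smooth and
one with sharp saturation. They reported spectra that terminate and whose levels can be
paired with the observed resonances. This offers an answer to the missing state problem
different from the usual one, weak coupling to the formation channels~\cite{Kon80}. The
evidence comes from two fits and from truncated expansions. It leaves open where the exact
spectrum ends, and which states a saturating potential is able to remove.

For two bodies the first question has a classical answer, $(\ell+1/2)^2<\gamma$ in the
notation below; see Ref.~\cite{Bra04} for related bounds. Rigorous three-quark results are
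much scarcer~\cite{Ric26}. There are general theorems on the number of few-body bound
states~\cite{Sim77,Kla80,Sig82}, and non-binding conditions at fixed $L$ for zero-range
forces~\cite{Kar22}. We know of no earlier sharp bound on the three-body angular momentum
for arbitrary potentials. We derive one, and then apply it to the second question.

Consider three nonstrange quarks of mass $m$, in units with $\hbar^2/m=1$. Let $\vec x_k$
join the two quarks other than $k$, and put $r_k=|\vec x_k|$. Let $\vec y_k$ be $2/\sqrt3$
times the vector from their midpoint to quark $k$. The hamiltonian and the hyperradius are
\begin{gather}
H=-\nabla^2+\sum_kV^{(k)},\qquad
V^{(k)}=-U(r_k)+V_{ss}(r_k)\,\vec\sigma_i\cdot\vec\sigma_j,\\
R^2=x_k^2+y_k^2=\tfrac23\,(r_1^2+r_2^2+r_3^2),
\end{gather}
where $\nabla$ is the gradient in $(\vec x_k,\vec y_k)$. The functions $U$ and $V_{ss}$ are
continuous for $r>0$, are $O(1/r)$ at the origin, and vanish at infinity. Their saturation
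values have been subtracted, which shifts all levels and thresholds of a given total quark
spin $S$ equally. A pair of spin $s=0,1$ feels the potential $V_0=-U-3V_{ss}$ or
$V_1=-U+V_{ss}$. We measure the attraction by
\begin{equation}
\gamma=\sup_{r,s}\,r^2\max\{-V_s(r),0\},\qquad \gamma_c=\sup_r\,r^2U(r),
\end{equation}
where $s=1$ for $S=3/2$ and $s=0,1$ for $S=1/2$.

Each level has definite $L$, $S$, parity and isospin, and contains all $J$ from $|L-S|$ to
$L+S$. Let $\ell$ and $\lambda$ be the orbital momenta in $\vec x_k$ and $\vec y_k$.
Natural parity, $P=(-1)^L$, requires $\ell+\lambda\geq L$. Unnatural parity requires
$\ell,\lambda\geq1$ and $\ell+\lambda\geq L+1$. The Pauli principle makes $\ell+s+t$ even,
$t$ being the isospin of the pair.

Call $\ell_s$ the least $\ell$ allowed for spin $s$ in a given sector. Call $e(\ell,s)\leq0$
the bottom of the spectrum of $-d^2/dr^2+\ell(\ell+1)/r^2+V_s$. By the
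Hunziker--van Winter--Zhislin theorem with symmetries~\cite{Jor73}, the continuum of the
sector starts at
\begin{equation}
E_{th}=\min_s\,e(\ell_s,s),
\end{equation}
and the spectrum below $E_{th}$ is discrete. By a bound state we mean an eigenstate below
$E_{th}$. Resonances above it are not considered.

For nucleons $\ell_s=0$ in natural parity and $\ell_s=1$ in unnatural parity. For the
natural-parity $\Delta$ states with $S=3/2$, which include the leading trajectory,
$\ell_1=0$. In these cases we put $L'=L$. In the other $\Delta$ sectors the condition $t=1$
raises $\ell_s$ by at most one unit, and we put $L'=L-1$. Every partial wave then satisfies
\begin{equation}
\lambda\geq L'-(\ell-\ell_s).
\label{tri}
\end{equation}

\section{The high spin sector}

The first result needs no assumption on the shape of the potential.

\begin{theorem}
Every bound state with $L'\geq4$ satisfies
\begin{equation}
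\left(L'+\tfrac12\right)^2<5\gamma .
\label{main}
\end{equation}
\end{theorem}

We separate the three quark-diquark channels by a partition of unity, a standard
method~\cite{Sim77,Sig82}. Such a separation costs kinetic energy. The new point is a
partition whose cost is entirely absorbed by the centrifugal barrier. It is built from the
perimetric coordinates of atomic physics~\cite{Pek58}, the numbers $a,b,c\geq0$ given by
$r_1=b+c$, $r_2=c+a$, $r_3=a+b$. Write
\[
p=a+b+c,\quad A=a^2+b^2+c^2,\quad B=ab+bc+ca,\quad v=B/A\in[0,1],
\]
so that $p^2=A+2B$ and $R^2=\frac43(A+B)$. We take $(j_1,j_2,j_3)=(a,b,c)/\sqrt A$ and
define
\begin{equation}
F=R^2\sum_k\frac{1-j_k^2}{r_k^2},\qquad I=R^2\sum_k|\nabla j_k|^2,\qquad
\tau=\min_k\frac{x_k^2}{y_k^2}.
\end{equation}

\begin{lemma}
For every triangle $F\leq5$ and
\begin{equation}
G\equiv I-\tfrac{81}{20}(5-F)\leq\min\left\{\tfrac{81}{4}\tau,\tfrac{10}{3}\right\}.
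\label{geo}
\end{equation}
\end{lemma}

\noindent{\em Proof.} We first compute $F$ and $I$. If $\theta_k$ is the angle at quark
$k$, then $|\nabla r_k|=1$ and $\nabla r_i\cdot\nabla r_j=\frac12\cos\theta_k$. Hence
$|\nabla p|^2=(3-\Omega)/2$, where, with cyclic sums,
\[
\Omega=\sum_k\sin^2\frac{\theta_k}{2}=\sum\frac{bc}{(a+b)(a+c)}=\frac{3C}{C+2pB}
\]
and $C=\sum bc(b+c)=pB-3abc$. In particular $\Omega\leq1$. From $a=p-r_1$ we get
$\sum|\nabla a|^2=3-|\nabla p|^2$. From $A=\frac32R^2-p^2$ and Euler's relation
$R\,\nabla R\cdot\nabla p=p$ we get $\frac14|\nabla A|^2=p^2|\nabla p|^2-3B$. Therefore
\[
A^2\sum_k|\nabla j_k|^2=A\sum|\nabla a|^2-\tfrac14|\nabla A|^2=(A+B)\,\Omega .
\]
Together with $1-j_1^2=(b^2+c^2)/A$ this gives
\begin{equation}
I=\tfrac43(1+v)^2\,\Omega,\qquad F=\tfrac43(1+v)(3-2Q),\qquad Q=\sum\frac{bc}{(b+c)^2}.
\end{equation}

(i) Let $v\leq1/2$. Then $I\leq3$. Also $Q\geq B/p^2=v/(1+2v)$, so
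$F\leq F_0(v)\equiv\frac43(1+v)(3+4v)/(1+2v)$, and
\begin{equation}
5-F_0(v)=\frac{(1-2v)(3+8v)}{3(1+2v)}\geq1-2v .
\label{f0}
\end{equation}
Thus $F\leq5$ and $G\leq3$.

(ii) Let $v\geq1/2$. Schur's inequality $p^3+9abc\geq4pB$ reads $3C\leq p(A+B)$. It gives
$\Omega\leq3(1+v)/(1+7v)$, so
\[
I\leq\frac{4(1+v)^3}{1+7v}\leq2+2v,
\]
the last step being $(2v-1)(v-1)\leq0$. By H\"older's inequality
$Q\geq B^3/C^2\geq9v^3/[(1+2v)(1+v)^2]$. Hence
\[
5-F\geq\frac{(2v-1)(8v^2-v-1)}{(1+v)(1+2v)}\geq\frac{2v-1}{6},
\]
where the last step follows from $(2v-1)(23v+7)\geq0$. Thus $F\leq5$ and
$G\leq3+\frac{13}{40}(2v-1)<\frac{10}{3}$.

(iii) It remains to show $G\leq81\tau/4$. Scale and order the coordinates so that
$a=1\geq b,c$. The shortest side is $z=b+c$, and $w=bc\leq z^2/4$. Since
$R^2\leq\frac43(1+z+z^2)$, we have
\[
\tau=\frac{z^2}{R^2-z^2}\geq\frac{3z^2}{(2+z)^2}.
\]
For $z\geq2/3$ this gives $81\tau/4\geq243/64>10/3$, which suffices.

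For $z\leq2/3$ put $v_0=z/(1+z^2)$. We have $Q\geq w/z^2+z/(1+z)^2$, whose last term equals
$v_0/(1+2v_0)$. Consequently
\[
3-2Q\leq\frac{3+4v_0}{1+2v_0}\left(1-\frac{2w}{3z^2}\right),\qquad
1+v\leq(1+v_0)\left(1-\frac{2w}{1+z^2}\right)^{-1}.
\]
As $3z^2\leq1+z^2$, these imply $F\leq F_0(v_0)$. By Eq.~(\ref{f0}),
$5-F\geq(1-z)^2/(1+z^2)$. Moreover
\[
v\leq\frac{z+z^2/4}{1+z^2/2}=z+\frac{z^2(1-2z)}{4+2z^2}\leq z+\frac1{108}.
\]
It is therefore enough to check that
\begin{equation}
\frac{243}{4}\frac{z^2}{(2+z)^2}+\frac{81}{20}\frac{(1-z)^2}{1+z^2}
\geq\frac43\,(1.01+z)^2 .
\end{equation}
On $[0,1/4]$ the second term on the left exceeds $2.14$, while the right side is below
$2.12$. Both terms on the left are convex on $[0,1]$, so their sum lies above its tangent
at $z=1/2$, which is $1.296+3.888z$. This line equals $2.268$ at $z=1/4$ and $3.888$ at
$z=2/3$. The right side is convex and is below $2.12$ and $3.75$ at these points. This
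covers $[1/4,2/3]$. $\square$

\medskip
\noindent{\em Proof of Theorem 1.} Put $\Lambda=L'+1/2\geq9/2$ and suppose
$\gamma\leq\Lambda^2/5$. All operator inequalities are meant for quadratic forms. Use the
localization identity $-\nabla^2=\sum_kj_k(-\nabla^2)j_k-I/R^2$, together with
$(1-j_k^2)V^{(k)}\geq-\gamma(1-j_k^2)/r_k^2$. They give
\begin{equation}
H-E_{th}\geq\sum_kj_k\left(-\nabla^2+V^{(k)}-E_{th}\right)j_k-\frac{\gamma F+I}{R^2}.
\label{ims}
\end{equation}
The function $j_k$ is invariant under rotations, reflections and the exchange of the two
quarks other than $k$. So if $\Psi$ belongs to the sector, the partial waves of $j_k\Psi$
in $(\vec x_k,\vec y_k)$ still obey $\ell\geq\ell_s$ and Eq.~(\ref{tri}). In each wave the
definition of $E_{th}$ and Hardy's inequality $-d^2/dy^2\geq1/(4y^2)$ yield
\begin{equation}
-\nabla^2+V^{(k)}-E_{th}\geq
\frac{\ell(\ell+1)-\ell_s(\ell_s+1)}{x_k^2}+\frac{(\lambda+1/2)^2}{y_k^2}.
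\label{wave}
\end{equation}

If $\ell=\ell_s$, the right side is at least $\Lambda^2/y_k^2\geq\Lambda^2(1+\tau)/R^2$.
If $\ell=\ell_s+n$ with $n\geq1$, the Cauchy--Schwarz inequality bounds it below by
\[
\frac{\bigl(\sqrt{n(n+1)}+\lambda+1/2\bigr)^2}{R^2}
\geq\frac{(\Lambda+\sqrt2-1)^2}{R^2}\geq\frac{\Lambda^2+10/3}{R^2}.
\]
Insert these bounds in Eq.~(\ref{ims}). Since
$\Lambda^2-\gamma F\geq\Lambda^2(5-F)/5\geq\frac{81}{20}(5-F)$, Lemma 1 gives
\[
H-E_{th}\geq\frac{1}{R^2}\left[\min\left\{\tfrac{81}{4}\tau,\tfrac{10}{3}\right\}-G\right]
\geq0 .
\]
The sector has no bound state. $\square$

\medskip
The constant in Eq.~(\ref{main}) cannot be lowered. This follows from the limit of a deep
potential of fixed shape.

\begin{theorem}
Let $V_{ss}=0$ and $U=\gamma u$, where $u$ is continuous and nonincreasing on $[0,\infty)$,
vanishes at infinity, and has $\sup r^2u=1$. As $\gamma\to\infty$, the largest $L$ of a
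bound state satisfies
\begin{equation}
\frac{L_{max}^2}{\gamma}\to c_u\equiv\sup_{\rm triangles}R^2\Bigl[\sum_ku(r_k)-u(0)\Bigr].
\end{equation}
For $u=\min\{1,r^{-2}\}$ one has $c_u=5$. For every convex $u$ one has $c_u=8/3$.
\end{theorem}

\noindent{\em Proof.} Configurations with $r_1=0$ show that $c_u\geq8/3$. A fixed pair wave
function concentrated near the origin shows that all thresholds are
$-\gamma[u(0)-o(1)]$, uniformly in $L$ because $\ell_s\leq2$. None lies below
$-\gamma u(0)$.

For the lower bound choose a triangle that comes within $\delta$ of the supremum. Place it
in the plane normal to the quantization axis. Regard the projections of $\vec x_3$ and
$\vec y_3$ on that plane as a vector $\zeta\in\mathbb C^2$, equal to $\zeta_0$ for this
triangle. The phase $\varphi=\arg(\bar\zeta_0\cdot\zeta)$ has $|\nabla\varphi|^2=1/R^2$ on
the circle $e^{i\theta}\zeta_0$. Take a fixed smooth, real, axially symmetric function
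$\eta$ supported close enough to this circle. For large $\gamma$ and
$L^2\leq(c_u-2\delta)\gamma$, the state $\eta e^{iL\varphi}$ has energy below
$-\gamma u(0)$. It contains only orbital momenta $L$ or higher. Every spatial permutation
symmetry occurs among nonstrange baryons, so no symmetrization is needed.

For the upper bound use a smooth scale-invariant partition with four pieces, respecting the
same symmetries as before. Piece $k$ is supported in $r_k\leq\delta R$, and the fourth piece
where all $r_k\geq\delta R/2$. The localization cost is at most $C_\delta/R^2$. In piece
$k$, Eq.~(\ref{wave}) supplies $(L-1/2)^2/R^2$, and the other two pairs attract by at most
$\gamma[8/3+O(\delta)]/R^2$. In the fourth piece the kinetic energy is at least $L^2/R^2$.
There $\gamma\sum u(r_k)+E_{th}$ is negative beyond a radius that depends only on $\delta$
and $u$, and is at most $\gamma[c_u+o(1)]/R^2$ inside it. Letting $\gamma\to\infty$ and
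then $\delta\to0$ proves the limit.

For $u=\min\{1,r^{-2}\}$ the sides $(1,1,2)$ give $c_u\geq5$, and Theorem 1 gives
$c_u\leq5$. For convex $u$ we have $u(r_1)+u(r_2)\leq u(0)+u(r_1+r_2)$. Let $r_3$ be the
longest side and $q=(r_1+r_2)/r_3\in[1,2]$. Then $r_1^2+r_2^2\leq r_3^2[1+(q-1)^2]$, and
the quantity to be maximized is at most
\[
\tfrac23\left[2+(q-1)^2\right]\left(1+q^{-2}\right)
=\frac83+\frac{2(q-1)(q^3-q^2-q-3)}{3q^2}\leq\frac83 .\qquad\square
\]

The value $8/3$ comes from the quark-diquark configuration. Its dominance at high spin was
shown by Martin~\cite{Mar86} for unsaturated confinement.

\section{The missing state problem}

The standard example of a missing multiplet is the spatially antisymmetric $[20,1^+]$. Its
nonstrange members are an $N(1/2^+)$ and an $N(3/2^+)$ with $S=1/2$. Unnatural parity
forbids an $S$-wave pair, so the threshold of this doublet is set by the $P$-wave diquark.
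The same protection is known for three charges~\cite{Ric09}. As a result, lowering the
plateau removes the observed high spin states before it removes this doublet.

In this section $U$ is convex and $V_{ss}$ is nonincreasing, so both are nonnegative and
nonincreasing. The first condition says that the central potential is concave, as the
static quark-antiquark potential is~\cite{Bac86}. Both models of Ref.~\cite{Vij07} are in
this class, the sharp one being taken with the continuous plateau of Ref.~\cite{Gon06}. No
limit is placed on the strength of $V_{ss}$.

\begin{theorem}
If $\gamma_c>320/(27\pi)\simeq3.773$, there is a bound nucleon level with $L^P=1^+$ and
$S=1/2$. This is the case whenever some state with $S=3/2$ and $L'\geq4$ is bound, for
instance the $L=4$ $\Delta(11/2^+)$. For $V_{ss}=0$ the level belongs to the $[20,1^+]$.
\end{theorem}

\begin{theorem}
Let $L\geq1$ and $n\geq0$. There are at least $n+1$ bound $N$ or $\Delta$ levels with
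orbital momentum $L$, unnatural parity and $S=1/2$, provided that
\begin{equation}
5+\sqrt3\,(4n+2L+3)<4\sqrt{2\gamma_c}.
\label{many}
\end{equation}
In particular, a bound $S=3/2$ state with $L'=L_0\geq5$ is accompanied by at least
$\lfloor(K+1)^2/4\rfloor$ unnatural-parity levels, where $K=\lfloor0.73L_0-2.58\rfloor$.
\end{theorem}

The threshold of these sectors is $e(1,0)$, whose value is unknown in general. The
following comparison of Sturm type avoids computing it. Let $\mathcal E[V]$ be the bottom
of the spectrum of $h=-d^2/dr^2+2/r^2+V$. It is also the bottom of $-\nabla^2+V$ in five
dimensions, and $e(1,0)=\mathcal E[V_0]$.

\begin{lemma}
If $W_1$ and $W_2$ are nondecreasing, then
\begin{equation}
\mathcal E[V+W_1+W_2]+\mathcal E[V]\leq\mathcal E[V+W_1]+\mathcal E[V+W_2].
\end{equation}
\end{lemma}

\noindent{\em Proof.} Work on $(0,\rho)$ with Dirichlet conditions and let
$\rho\to\infty$ at the end. Let $\phi$ and $\phi f_i$ be the positive ground states of $h$
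and $h+W_i$, with energies $E$ and $E_i$. The Wronskian $\phi^2f_i'$ vanishes at both ends.
Its derivative $(W_i-E_i+E)\phi^2f_i$ can change sign only from negative to positive. Hence
$f_i'\leq0$. For the positive function $\psi=\phi f_1f_2$ one finds
\[
(h+W_1+W_2)\psi=(E_1+E_2-E)\psi-2\phi f_1'f_2'\leq(E_1+E_2-E)\psi .
\]
The variational principle concludes the proof. $\square$

\medskip
We also bound the potential by tangents, as in Hall's envelope method~\cite{Hal83}. At any
$r_*$ with $U(r_*)>0$, convexity gives a supporting line $D(1-r/d)\leq U(r)$. The maximum
of $r^2D(1-r/d)$ is $g=4Dd^2/27$, so $g\geq r_*^2U(r_*)$. Taking $2d/3$ as the unit of
length, we obtain
\begin{equation}
-U(r)\leq g\,(2r-3)\leq g\,(r^2-2),
\label{tan}
\end{equation}
where $g$ can be chosen above any given number smaller than $\gamma_c$.

From now on $\vec x=\vec x_3$ and $\vec y=\vec y_3$, and $\chi_s$ is the $S=1/2$ spin
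function in which quarks 1 and 2 have spin $s$. A space-spin function that is symmetric in
1 and 2 splits into a totally symmetric part, which is a $\Delta$, and a mixed part, which
is a nucleon. At fixed $L_z$ and $S_z$, each $N$ or $\Delta$ level contains exactly one
such function. We may therefore apply the min-max principle within this class.

\medskip
\noindent{\em Proof of Theorem 3.} Every $1^+$ spatial function with $L_z=0$ has the form
$(\vec x\times\vec y)_z\,f(r_1,r_2,r_3)$. Its Rayleigh quotient equals that of $f$ with
$\vec x,\vec y\in\mathbb R^5$, an equivalence known from helium~\cite{Her75}. Indeed, in the
variables $x^2$, $y^2$, $\vec x\cdot\vec y$, the prefactor adds
$4(\partial_{x^2}+\partial_{y^2})$ to the Laplacian and multiplies the measure by
$|\vec x\times\vec y|^2$. Raising the dimension by two does the same.

Take $\chi_0\,(\vec x\times\vec y)_z\,f$ with $f$ symmetric in $r_1$ and $r_2$. The
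operators $\vec\sigma_1\cdot\vec\sigma_3$ and $\vec\sigma_2\cdot\vec\sigma_3$ have zero mean
in $\chi_0$. So we need an $f$ whose energy lies below $\mathcal E[V_0]$ for the
five-dimensional hamiltonian
\[
-\nabla^2+V_0(r_3)-U(r_1)-U(r_2).
\]

Suppose first that $\mathcal E[-U]<0$. Then $V_0$ and $-U$ have five-dimensional ground
states $\phi_0$ and $\phi$. Consider $f_i=\phi_0(r_3)\phi(r_i)$ for $i=1,2$. In terms of
the two relative vectors involved, the kinetic energy is the sum of the two pair terms and
a mixed term, whose mean vanishes by parity. The remaining potential is attractive. Hence
the energy of $f_i$ is at most $\mathcal E[V_0]+\mathcal E[-U]$. The symmetric function
$f=(f_1^2+f_2^2)^{1/2}$ does at least as well, because
$|\nabla f|^2\leq|\nabla f_1|^2+|\nabla f_2|^2$.

Suppose next that $\mathcal E[-U]=0$. Choose $g>320/(27\pi)$ in Eq.~(\ref{tan}), and take
$f=\phi(x)e^{-\alpha y^2/2}$ with $\alpha=64/(9\pi)$. After integrating over $\vec y$, the
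infimum of the energy over $\phi$ is at most $\mathcal E[V_0+W]$, where
\[
W(x)=\tfrac52\alpha+g\,\langle2r_1+2r_2-6\rangle_y .
\]
Along any line through the origin, $r_1+r_2$ is a convex and even function of $\vec x$. So
$W$ is nondecreasing. Lemma 2, with $V=-U$, $W_1=-3V_{ss}$ and $W_2=W$, gives
\[
\mathcal E[V_0+W]\leq\mathcal E[V_0]+\mathcal E[-U+W].
\]
Estimate the last term with $\phi=e^{-\alpha x^2/2}$. All three distances then have mean
$8/(3\sqrt{\pi\alpha})=1$, and $\mathcal E[-U+W]\leq5\alpha-3g<0$. In both cases a bound
$1^+$ level exists.

To fix its isospin, write a real ground state of the class as
$\Psi=(\vec x\times\vec y)_z\,(f\chi_0+\tilde f\chi_1)$. Here $f$ is even and $\tilde f$ is
odd under $r_1\leftrightarrow r_2$. The only term in the energy that couples them is
$\pm2\sqrt3\,[V_{ss}(r_1)-V_{ss}(r_2)]f\tilde f$. Its coefficient has a fixed sign on each
side of the surface $r_1=r_2$, where $\tilde f$ vanishes. Replace $f$ by $|f|$ and
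$\tilde f$ by $\pm|\tilde f|\,{\rm sgn}(r_1-r_2)$, choosing the sign that makes this term
nonpositive. The energy does not rise, so we may assume $f\geq0$.

The three cyclic images of $\chi_0$ add up to zero and span the two-dimensional spin space,
while $\vec x\times\vec y$ is invariant under cyclic permutations. If $\Psi$ were totally
symmetric, the three cyclic images of $f$ would add up to zero. They would then all vanish,
and so would $\Psi$. Hence $\Psi$ has a nonzero mixed part, which is a nucleon eigenstate.
For $V_{ss}=0$ the five-dimensional ground state is positive and totally symmetric. The
spatial function is then totally antisymmetric, which defines the 20-plet.

Finally, $\gamma\leq\gamma_c$ for $S=3/2$. A bound state with $S=3/2$ and $L'\geq4$
therefore implies $\gamma_c>81/20>320/(27\pi)$, by Theorem 1. $\square$

\medskip
\noindent{\em Proof of Theorem 4.} Use functions with spin part $\chi_0$ and with $\ell=1$
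and $\lambda=L$ coupled to $L$. Since $r_1^2+r_2^2=(x^2+3y^2)/2$, Eq.~(\ref{tan}) bounds
their energy by that of the separable operator
\[
\left[-\nabla_x^2+V_0(x)+\tfrac12gx^2\right]+\left[-\nabla_y^2+\tfrac32gy^2\right]-4g .
\]
By Lemma 2 with $V=0$, the lowest $\ell=1$ level of the first bracket is at most
$\mathcal E[V_0]+5\sqrt{g/2}$. The first $n+1$ levels of the second bracket are at most
$\sqrt{3g/2}\,(4n+2L+3)$. Under Eq.~(\ref{many}) we can choose $g$ so that the total lies
below $\mathcal E[V_0]$. The min-max principle then gives $n+1$ levels.

For the last statement, Theorem 1 gives $\gamma_c>(L_0+1/2)^2/5$. Thus Eq.~(\ref{many})
holds for all $2n+L\leq K$, and there are $\lfloor(K+1)^2/4\rfloor$ such pairs. $\square$

\section{The fitted potentials}

The two published interactions correspond to
\begin{align}
U_{\rm smooth}&=\frac{\sigma}{2\mu}e^{-\mu r}+\frac{\kappa\,(1-e^{-\mu r})}{2\mu r^2},\\
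U_{\rm sharp}&=\frac\sigma2(r_{sat}-r)+\frac\kappa2\left(\frac1r-\frac1{r_{sat}}\right)
\qquad(r<r_{sat}),
\end{align}
with $U_{\rm sharp}=0$ beyond $r_{sat}$. The maxima of $r^2$ times the confining terms are
$2\sigma/(e^2\mu^3)$ and $2\sigma r_{sat}^3/27$. The Coulomb terms add at most
$\kappa/(2\mu)$ and $\kappa r_{sat}/8$. In both models
\[
0\leq V_{ss}\leq\frac{\hbar^2\kappa_\sigma}{2m^2c^2}\frac{e^{-r/r_0}}{r_0^2\,r},
\qquad\text{so that}\qquad
3r^2V_{ss}\leq\frac{3\hbar^2\kappa_\sigma}{2e\,m^2c^2r_0}.
\]
Dividing by $\hbar^2/m=115.54$ MeV\,fm$^2$ gives Table~\ref{t1}.

\begin{table}[tb]
\caption{Strengths of the two potentials. Both have $m=337$ MeV, $\kappa=10$ MeV\,fm and
$\kappa_\sigma=120$ MeV\,fm. The tension $\sigma$ is in MeV/fm and $r_0$ is in fm.}
\label{t1}
\begin{center}
\begin{tabular}{l|ccc|cc}
Model & $\sigma$ & Saturation & $r_0$ & $\gamma_c$ & $\gamma$ ($S=1/2$)\\
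\hline
Smooth~\cite{Vij04} & 2953.7 & $\mu=1.05$ fm$^{-1}$ & 0.477 & 5.97--6.02 & $<6.44$\\
Sharp~\cite{Gon06} & 976.56 & $r_{sat}=2.12$ fm & 0.495 & 5.96--5.99 & $<6.39$\\
\end{tabular}
\end{center}
\end{table}

For $S=3/2$ we have $5\gamma\leq30.1<(11/2)^2$, so $L'\leq4$. For $S=1/2$ we obtain
$L'\leq5$. Neither model binds a nucleon with $J>11/2$ or a $\Delta$ with $J>13/2$, however
many partial waves are kept. For natural parity and $S=3/2$, this proves the cutoff
$L\leq4$ that Ref.~\cite{Vij04} found numerically and explained with an averaged two-body
barrier. The two values of $\gamma_c$ agree within $1\%$. In view of Theorem 2, this
suggests why two potentials of such different shape have spectra that end alike.

Both fits also satisfy the hypothesis of Theorem 3. A $1^+$ configuration was in fact found
numerically in Ref.~\cite{Gon06}, as the fourth $N(1/2^+)$ level. Counting in order of mass
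pairs it with the $N(2100)$, but a recent analysis of polarization data argues against a
dominant 20-plet component in that resonance~\cite{N2100}.

Theorem 3 shows that this level is not a feature of those particular fits. The published
thresholds for the leading $\Delta$ states lie 1156 and 1143 MeV above the nucleon, more
than 300 MeV short of the $\Delta(2420)$. Any refit with a concave central potential and a
nonincreasing spin-spin term that binds this $L=4$ state must keep the $1^+$ doublet. By
Theorem 4, reaching still higher spins brings in quadratically many unnatural-parity
levels. Within this class of nonrelativistic models, a one to one correspondence between
bound states and resonances therefore requires that the unnatural-parity states be
observed. If they are not, their absence needs an explanation other than saturation.

\begin{thebibliography}{99}
\bibitem{Bal05} SESAM Coll., G.S. Bali {\it et al.}, Phys. Rev. D {\bf 71}, 114513 (2005).

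\bibitem{Vij07} J. Vijande, A. Valcarce, P. Gonz\'alez, and H. Garcilazo, arXiv:0711.4472.

\bibitem{Vij04} J. Vijande, P. Gonz\'alez, H. Garcilazo, and A. Valcarce,
Phys. Rev. D {\bf 69}, 074019 (2004).

\bibitem{Gon06} P. Gonz\'alez, J. Vijande, A. Valcarce, and H. Garcilazo,
Eur. Phys. J. A {\bf 29}, 235 (2006).

\bibitem{Kon80} R. Koniuk and N. Isgur, Phys. Rev. Lett. {\bf 44}, 845 (1980).

\bibitem{Bra04} F. Brau, arXiv:math-ph/0402023.

\bibitem{Ric26} J.-M. Richard, arXiv:2612.37384.

\bibitem{Sim77} B. Simon, Commun. Math. Phys. {\bf 55}, 259 (1977).

\bibitem{Kla80} M. Klaus and B. Simon, Commun. Math. Phys. {\bf 78}, 153 (1980).

\bibitem{Sig82} I.M. Sigal, Commun. Math. Phys. {\bf 85}, 309 (1982).

\bibitem{Kar22} {\it Mass-ratio condition for non-binding of three two-component particles
with contact interactions}, arXiv:2205.01245.

\bibitem{Jor73} K. J\"orgens and J. Weidmann, {\it Spectral Properties of Hamiltonian
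Operators}, Lecture Notes in Math. {\bf 313} (Springer, 1973).

\bibitem{Pek58} A.S. Coolidge and H.M. James, Phys. Rev. {\bf 51}, 855 (1937);
C.L. Pekeris, Phys. Rev. {\bf 112}, 1649 (1958).

\bibitem{Mar86} A. Martin, Z. Phys. C {\bf 32}, 359 (1986).

\bibitem{Ric09} {\it The domain of stability of unnatural parity states of three unit
charges}, arXiv:0907.2592.

\bibitem{Bac86} C. Bachas, Phys. Rev. D {\bf 33}, 2723 (1986).

\bibitem{Hal83} R.L. Hall, J. Math. Phys. {\bf 24}, 324 (1983).

\bibitem{Her75} D.R. Herrick and F.H. Stillinger, Phys. Rev. A {\bf 11}, 42 (1975).

\bibitem{N2100} {\it $N(2100)\frac12^+$: three-quark or hybrid baryon? New insights from
polarization data on $\vec\gamma\vec p\to p\pi^0\pi^0$}, arXiv:2612.15063.
\end{thebibliography}
\end{document}
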